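\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),topsep=1ex,itemsep=0pt}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\uhp}{\mathbb H}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\rev}{\mathrm R}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Local reversibility of chordal Loewner energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each orientation of a chord spreads its Loewner energy along the chord as a measure. Energy reversibility, proved by Wang and reproved by Sung, says that these two measures have the same mass. We prove that they also cancel locally: their difference is bounded on a space of functions of bounded mean oscillation by an absolute constant times the energy. In particular, the difference satisfies a Wente inequality and belongs to the real Hardy space of the chord. We also show that the forward and backward energies are comparable when weighted by any $A_2$ weight for one-dimensional Hausdorff content, uniformly over all domains and chords. For the weights $|z-z_0|^\alpha$ this gives the optimal range $|\alpha|<1$.
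\end{abstract}

\section{Introduction}

Loewner energy, introduced by Friz and Shekhar \cite{FS} and by Wang \cite{W1}, measures how far a chord is from a hyperbolic geodesic. It is computed by exploring the chord from one end, yet its total does not depend on which end is chosen. This article compares \emph{where} the two explorations spend their energy.

Let $\gamma:(0,T)\to\uhp$ be a chord from $0$ to $\infty$ in the upper half-plane, parameterized by capacity, with $T\in(0,\infty]$. Thus there are conformal maps $g_t:\uhp\setminus\gamma((0,t])\to\uhp$ with $g_t(z)=z+2t/z+O(z^{-2})$ at infinity. If the \textit{driving function} $\lambda_t=g_t(\gamma(t))$ is locally absolutely continuous on $[0,T)$, we define the \textit{energy measure} $\mu_\gamma$ and the \textit{weighted energy} $I_w$ by
\begin{equation}
 I_w(\gamma)=\int w\,d\mu_\gamma=\frac12\int_0^T w(\gamma(t))\,\dot\lambda_t^2\,dt,\qquad w\ge0 .
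\end{equation}
Otherwise we put $I_w(\gamma)=\infty$. The Loewner energy is $I=I_1$. For a chord between distinct prime ends $a,b$ of a simply connected domain $D\subsetneq\C$, we transport $\mu_\gamma$ by a conformal map of $(\uhp;0,\infty)$ onto $(D;a,b)$. By scaling, the choice of map does not matter.

Write $\gamma^\rev$ for the chord traversed from $b$ to $a$. The reversibility theorem \cite{W1}, which is also the main theorem of \cite{Sung}, states that
\begin{equation}\label{eq:wang}
 I(\gamma)=I(\gamma^\rev).
\end{equation}
The measures $\mu_\gamma$ and $\mu_{\gamma^\rev}$ are in general different, and \eqref{eq:wang} tests their difference only against constants. We extend it to test functions of bounded mean oscillation.

Let $h(E)=\inf\{\sum_i\diam E_i: E\subset\bigcup_iE_i\}$ be one-dimensional Hausdorff content, and put $\int_EX\,dh=\int_0^\infty h(E\cap\{X>s\})\,ds$ for $X\ge0$. For Borel functions $\phi:\C\to\R$ and $w:\C\to(0,\infty)$, set
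\begin{equation}
 \|\phi\|_*=\sup_Q\inf_{c\in\R}\frac1{r_Q}\int_Q|\phi-c|\,dh,\qquad
 [w]=\sup_Q\frac1{r_Q^2}\int_Qw\,dh\int_Qw^{-1}\,dh .
\end{equation}
Here $Q$ ranges over axis-parallel squares and $r_Q=\diam Q$. These are the content versions of the BMO norm and the $A_2$ characteristic; see \cite{CS,HZZ}. For example, $\|\log|z-z_0|\|_*<\infty$, and $[\,|z-z_0|^\alpha]<\infty$ for $|\alpha|<1$. The values at $z_0$ are immaterial.

\begin{thm}[Local reversibility]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\gamma$ be a chord of finite energy in a simply connected domain $D\subsetneq\C$. Then $\gamma^\rev$ has finite energy, and
\begin{equation}\label{eq:main}
 \left|\int\phi\,d\mu_\gamma-\int\phi\,d\mu_{\gamma^\rev}\right|\le C\,\|\phi\|_*\,I(\gamma)
\end{equation}
for every Borel function $\phi:\C\to\R$ that is integrable for both measures.
\end{thm}

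Taking $\phi=1$ gives \eqref{eq:wang}, which we do not assume. The next theorem needs no hypothesis on the chord, so it also covers chords for which \eqref{eq:wang} reads $\infty=\infty$.

\begin{thm}[Weighted reversibility]\label{thm:weight}
If $[w]<\infty$, there is a constant $C$, depending only on $[w]$, such that every chord $\gamma$ in every simply connected domain $D\subsetneq\C$ satisfies
\begin{equation}\label{eq:weight}
 C^{-1}I_w(\gamma)\le I_w(\gamma^\rev)\le C\,I_w(\gamma).
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Let $I(\gamma)<\infty$ and $\nu=\mu_\gamma-\mu_{\gamma^\rev}$. With $C$ absolute:
\begin{enumerate}
\item $|\int\log|z-z_0|\,d\nu(z)|\le C\,I(\gamma)$ whenever $\log|z-z_0|$ is integrable for both energy measures;
\item $|\int\phi\,d\nu|\le C\,\|\nabla\phi\|_{L^2(D)}\,I(\gamma)$ for all bounded $\phi\in C^1(D)$;
\item in $(\uhp;0,\infty)$, the density of $\nu$ in the arclength parameter, extended by zero to $\R$, lies in the real Hardy space $H^1(\R)$.
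\end{enumerate}
\end{cor}

Conditions of BMO and $A_2$ type cannot be avoided.

\begin{thm}\label{thm:sharp}
There are absolute constants $\delta,C>0$ such that the following holds in $(\uhp;0,\infty)$. Let $J\subset i\R_+$ be a segment of hyperbolic length at most $\delta$, and take averages with respect to that length.
\begin{enumerate}
\item Let $\phi$ be bounded and continuous. If $|\int\phi\,d(\mu_\gamma-\mu_{\gamma^\rev})|\le MI(\gamma)$ for all finite-energy chords, then $\inf_c\avg_J|\phi-c|\le CM$.
\item Let $w:\uhp\to[0,\infty]$ be continuous, and positive and finite off a finite set. If $I_w(\gamma^\rev)\le MI_w(\gamma)$ for all finite-energy chords, then $(\avg_Jw)(\avg_Jw^{-1})\le CM^2$.
\end{enumerate}
In particular, \eqref{eq:weight} holds for $w=|z-i|^\alpha$ if and only if $|\alpha|<1$.
\end{thm}

We do not claim that the content conditions are necessary on the whole plane, and we do not determine the best constants.

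Wang first derived \eqref{eq:wang} from the reversibility of SLE \cite{Zhan} by large deviations. She later identified $I$ with a Dirichlet integral over $D\setminus\gamma$ \cite{W2}. Sung \cite{Sung} gave a deterministic proof that reverses piecewise geodesic chords one arc at a time. These results concern total energies. For foliations, Viklund and Wang \cite{VW2} proved reversibility of the Loewner--Kufarev energy, and the driving measures of the two directions are related in \cite[Sec.~5.4]{LVWW}. Our starting point is a chordal version of the method of \cite{VW2}, which combines a winding function with the isometry given by Hadamard's variational formula. That isometry goes back to Hedenmalm and Nieminen \cite{HN}, and the underlying identities are familiar from couplings of SLE with the free field; see \cite{IK}.

\subsection{Proof overview}

Hadamard's formula gives an isometry $A$ from $L^2(dt)$ onto the functions of finite Dirichlet energy that vanish on $\partial D$ and are harmonic off $\gamma$. This range does not depend on the orientation. We first prove weighted bounds for $A$, uniformly over all chords. We follow the sparse domination method of \cite{Lerner,CCDO}, with a substitute for $L^1$ averages, since a general chord has no arclength.

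The forward and backward driving functions correspond under these isometries to $\theta+2\psi$ and $\theta-2\psi$. In $(\uhp;0,\infty)$, the function $\theta$ records the angle between the chord and the radial direction, and $\psi$ records the argument of the chord. We bound $\psi$ by the forward driving function, which gives Theorem~\ref{thm:weight}. We then write $\nabla\theta\cdot\nabla\psi$ as an explicit divergence, which gives Theorem~\ref{thm:main}. At the geodesic, reversal linearizes to an operator with the singularity of the Hilbert transform. Our theorems are therefore nonlinear counterparts of the weighted and commutator estimates in \cite{HMW,CRW}.

Section~\ref{sec:prelim} contains the preliminaries and Section~\ref{sec:linear} the bounds for $A$. Theorems~\ref{thm:main} and~\ref{thm:weight} are proved in Section~\ref{sec:proof}, and the remaining statements in Section~\ref{sec:sharp}.

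\section{Preliminaries}\label{sec:prelim}

Discs are closed. A disc $B$ has radius $r_B$, and $cB$ is its concentric dilate. Integrals and averages with no measure indicated are with respect to area. Constants in $\lesssim$ are absolute, except that they may depend on an upper bound for $[w]$ when a weight is present. We write $\|X\|_w=\|w^{1/2}X\|$, where $\|\cdot\|$ is the relevant $L^2$ norm.

\subsection{Hausdorff content and packings}

Put $w_E=(\diam E)^{-1}\int_Ew\,dh$. A square or disc $E$ has $h(E)=\diam E$, so splitting it at the level $w=2w_E$ gives
\begin{equation}\label{eq:lower}
 w_E\,(w^{-1})_E\ge1/4 .
\end{equation}
The next lemma contains the John--Nirenberg and reverse H\"older inequalities for content (compare \cite{CS,HZZ}). We include a proof of the form that we need.

\begin{lem}\label{lem:JN}
If $\|\phi\|_*\le1$, there are numbers $\phi_Q$ and an absolute $p>0$ such that
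\[
 h(Q\cap\{|\phi-\phi_Q|>s\})\lesssim e^{-ps}r_Q\qquad(s\ge0).
\]
If $[w]<\infty$, the same holds for $\phi=\log w$ and $\phi_Q=\log w_Q$, with some $p=p([w])>1$.
\end{lem}

\begin{proof}
Let $C_1$ be such that any $E\subset Q$ with $h(E)\le\eta r_Q$, $\eta>0$, is covered by disjoint dyadic subsquares $q_i$ of $Q$ with $\sum r_{q_i}\le C_1\eta r_Q$. Write $E_Q(s)=Q\cap\{|\phi-\phi_Q|>s\}$. We can choose $s_0,L,p$ and $s_Q\in[0,L]$ so that
\[
 h(E_Q(s_0))\le r_Q/4,\qquad h(E_Q(s_Q))\le(16C_1)^{-1}e^{-p(s_Q+s_0)}r_Q .
\]
In the first case, use Chebyshev's inequality with $s_Q=L$ large and $p$ small. In the second, $\int_0^\infty e^sh(E_Q(s))\,ds\le(1+[w])r_Q$, so the integrand is at most $(1+[w])r_Q/L$ at some $s_Q\le L$. Take $L$ large and then $p$ close to $1$.

Cover $E_Q(s_Q)$ by squares $q_i$ as above, and select the maximal dyadic $S\subset Q$ with $\sum_{q_i\subset S}r_{q_i}>r_S/8$. These are proper subsquares that cover $E_Q(s_Q)$, and $h(S\cap E_Q(s_Q))\le r_S/4$. Each therefore contains a point outside $E_Q(s_Q)\cup E_S(s_0)$, so $|\phi_S-\phi_Q|\le s_Q+s_0$. Hence $\sum_Se^{p|\phi_S-\phi_Q|}r_S\le r_Q/2$.

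Repeat the construction in each $S$. Over all generations, including $Q$, the sum is at most $2r_Q$. Apart from a set of zero content, each point of $E_Q(s)$ lies in a last square $S$, and then $|\phi_S-\phi_Q|>s-L$. The lemma follows.
\end{proof}

A family of squares or discs, with repetitions allowed, is a \textit{$\Lambda$-packing} if the diameters of the members contained in any set $E$ sum to at most $\Lambda\diam E$. Dilating every disc by $c\ge1$ gives a $c\Lambda$-packing. For a function $X$ on $\C$, equipped with any Borel measure, define
\[
 N_E(X)=\inf\sum_i(\diam E_i)^{1/2}\|X\one_{E_i}\|,
\]
where the infimum is over countable Borel partitions of $E$. This is our substitute for the $L^1$ norm. It is monotone and countably subadditive in $E$, and $N_E(X)\le h(E)^{1/2}\|X\one_E\|$. For area measure, Cauchy--Schwarz on each piece gives
\begin{equation}\label{eq:Narea}
 r_B\avg_B|X|\lesssim r_B^{-1/2}N_B(X).
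\end{equation}

\begin{lem}\label{lem:carleson}
If $\mc B$ is a $\Lambda$-packing of discs and $[w]<\infty$, then
\[
 \sum_{B\in\mc B}w_B\,N_B(X)^2/r_B\lesssim\Lambda\|X\|_w^2 .
\]
\end{lem}

\begin{proof}
Every disc lies in a square of comparable size from one of nine fixed dyadic grids. We may thus treat a finite $\Lambda$-packing of squares from one grid, with $\Lambda$ an integer. Regard repeated squares as nested in some order.

For a member $Q$, let $n_Q(z)$ count the members that contain $z$ and lie in $Q$. One of the first $2\Lambda$ generations below $Q$ has total diameter at most $r_Q/2$. By iteration, $E_n=\{2\Lambda n<n_Q\le2\Lambda(n+1)\}$ has content at most $2^{-n}r_Q$. Split $E_n$ into $E_{n,0}=E_n\cap\{w>w_Q/2\}$ and $E_{n,k}=E_n\cap\{2^{-k-1}<w/w_Q\le2^{-k}\}$ for $k\ge1$. By Lemma~\ref{lem:JN},
\[
 h(E_{n,k})\lesssim\min(2^{-n},2^{-pk})r_Q\le2^{-k-2\delta(n+k)}r_Q
\]
for some $\delta=\delta(p)>0$. Therefore
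\[
 w_QN_Q(X)^2/r_Q\lesssim\Big(\sum_{n,k}2^{-\delta(n+k)}\|X\one_{E_n}\|_w\Big)^2\lesssim\sum_n2^{-\delta n}\|X\one_{E_n}\|_w^2 .
\]
For fixed $n$, a point belongs to $E_n$ for at most $2\Lambda$ members $Q$. Now sum over $Q$.
\end{proof}

\subsection{The Hadamard operator of a chord}

Fix any chord $\gamma$ in $(D;a,b)$. Put $D_t=D\setminus\gamma((0,t])$ and $D_T=D\setminus\gamma$. In $(\uhp;0,\infty)$, let
\[
 Z_t=g_t-\lambda_t,\qquad P_t=-\Im(2/Z_t).
\]
Transport $P_t$ to $D_t$ and extend it by zero. For $0<t<T$ it is continuous and subharmonic on $\C\setminus\{\gamma(t)\}$. Let $G_t$ be the Green function of $D_t$, with singularity $-\log|z-z'|$, also extended by zero. Differentiating $\log|(Z_t(z)-\overline{Z_t(z')})/(Z_t(z)-Z_t(z'))|$ by means of $\partial_tg_t=2/Z_t$ gives Hadamard's formula
\begin{equation}\label{eq:hadamard}
 G_s(z,z')-G_t(z,z')=\int_s^tP_u(z)P_u(z')\,du,\qquad0\le s\le t\le T .
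\end{equation}

Let $\mc D_t$ be the completion of $C_c^\infty(D_t)$ in the norm $\|v\|^2=\frac1{2\pi}\int|\nabla v|^2$, with its elements extended by zero. Write $\mc D=\mc D_0$, and let $\Pi_t:\mc D\to\mc D_t$ be the orthogonal projection. For bounded $\rho$ with bounded support, the Green potential $G_t\rho$ satisfies $\langle v,G_t\rho\rangle=\int\rho\,\Pi_tv$.

\begin{lem}\label{lem:isometry}
The formula $Af=\int_0^Tf(t)P_t\,dt$ defines an isometry of $L^2(0,T)$ onto $\mc D_T^\perp$. Moreover, $A\one_{(0,t)}A^*=1-\Pi_t$, and $A^*G_\tau\rho(t)=\one_{t\ge\tau}\int\rho P_t$.
\end{lem}

\begin{proof}
Define $A^*G_0\rho(t)=\int\rho P_t$. By \eqref{eq:hadamard}, this extends to $\mc D$, and $\|A^*v\|_{L^2(0,t)}=\|v-\Pi_tv\|$ for $t\le T$. Its adjoint $A$ is thus a partial isometry onto $\mc D_T^\perp$, given by the stated integral, and $A\one_{(0,t)}A^*=1-\Pi_t$.

The norm identity shows that $A^*v$ vanishes on $(0,t)$ if $v\in\mc D_t$, and on $(t,T)$ if $v\perp\mc D_t$. So $A^*\Pi_t=\one_{(t,T)}A^*$. This gives the last assertion, and shows that $Af=0$ implies $A(f\one_{(0,t)})=0$ for all $t$. In $\uhp$ we have $yP_s(iy)\to2$ as $y\to\infty$, uniformly for $s\le t$. Hence $\int_0^tf=0$ for all $t<T$, and $A$ is injective.
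\end{proof}

We regard $f$ as a function on $\gamma\subset\C$ with the measure $dt$. This defines $f\one_E$, $N_E(f)$ and $\|f\|_w$. Set
\[
 e_s(t)=\sup\{P_t(z):|z-\gamma(t)|\ge s\},\qquad \tau_B=\min\{t:B\not\subset D_t\},
\]
with $\tau_B=T$ if there is no such $t$. For $\tau_B\le t<T$, the complement of $D_t$ meets every circle concentric with $B$ of radius at least $r_B$. So Beurling's estimate applies: a nonnegative subharmonic function $v$ on $cB$ that vanishes off $D_t$ satisfies $\sup_Bv\lesssim c^{-1/2}\sup_{cB}v$.

\begin{lem}\label{lem:kernel}
Let $B$ be a disc of radius $r$.
\begin{enumerate}
\item If $\gamma(t)\in B$ and $z\notin10B$, then $P_t(z)\lesssim e_r(t)\avg_{10B}G_t(z,\cdot)$.
\item If $\diam E=\rho$, then $\|e_s\one_E\|^2\lesssim\rho/s+\rho^2/s^2$. For each $\kappa\ge1$,
\[
 \int_{\gamma(t)\in\kappa B}|f(t)|\big(e_r(t)+\avg_{10B}P_t\big)\,dt\le C_\kappa\,r^{-1/2}N_{\kappa B}(f).
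\]
\item Suppose $\gamma(t)\notin10B$, and let $j\ge0$ be the least integer with $2^jB\not\subset D_t$. For $E\subset B$ of diameter $\rho\le r$,
\[
 \|\nabla P_t\|_{L^2(E)}\lesssim2^{-j}(\rho/r)^{1/2}\sup_{5B}P_t .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $z\in D_t$ with $|z-\gamma(t)|>s$. The hyperbolic geodesic of $D_t$ from $z$ to $\gamma(t)$ contains a point $z'$ with $|z'-\gamma(t)|=s$. If $\varrho$ is the hyperbolic distance from $z$ to $z'$, then
\[
 P_t(z)=e^{-\varrho}P_t(z'),\qquad G_t(z,z')=\log\coth(\varrho/2)\ge2e^{-\varrho}.
\]
With $s=r$, the submean inequality for $G_t(z,\cdot)$ gives (i). Koebe's theorem gives $\varrho\ge\frac12\log(|z-\gamma(t)|/s)$, so $s^{1/2}e_s(t)$ is nonincreasing in $s$.

For $\gamma(t)\in B$, the submean inequality also gives $e_r(t)\lesssim\avg_{3B}P_t$. By Koebe's growth theorem, $G_{\tau_B}(z,z')\le\log(Cr/|z-z'|)$ on $3B$. So \eqref{eq:hadamard} gives $\|e_r\one_B\|\lesssim1$. The first bound in (ii) follows by monotonicity if $\rho\le s$, and by covering $E$ with discs of radius $s$ otherwise. For the second, when $\gamma(t)\in\kappa B$ we have $\avg_{10B}P_t\lesssim\sum_s(s/r)^2e_s(t)$, summed over dyadic $s\le(\kappa+10)r$. Thus $e_r+\avg_{10B}P_t$ has $L^2$ norm at most $C_\kappa(\rho/r)^{1/2}$ on each subset of $\kappa B$ of diameter $\rho$. Apply Cauchy--Schwarz on the pieces of a partition.

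For (iii), enclose $E$ in a disc $B'$ of radius $\rho$ centered in $B$. Let $d$ be the distance from its center to $\C\setminus D_t$, and let $M=\sup_{5B}P_t$. Note that $2^j\lesssim1+d/r$. If $d\le2\rho$, the estimates of Caccioppoli and Beurling give $\int_{B'}|\nabla P_t|^2\lesssim\sup_{2B'}P_t^2\lesssim M^2\rho/r$. Otherwise $|\nabla P_t|\lesssim P_t/d$ on $B'$, and the integral is at most
\[
 C(\rho/d)^2\min(1,d/r)M^2\le C(\rho/r)\min(1,r/d)^2M^2 .\qedhere
\]
\end{proof}

We will also use the inequality
\begin{equation}\label{eq:poincare}
 \avg_{10B}|v|\lesssim r_B\avg_{10B}|\nabla v|\qquad(v\in\mc D_t,\ B\not\subset D_t,\ t\le T).
\end{equation}
To see it, integrate along the circles in $10B\setminus B$, each of which contains a zero of $v\in C_c^\infty(D_t)$, and then apply Poincar\'e's inequality.

\section{Weighted bounds for the Hadamard operator}\label{sec:linear}

Give vector fields the norm $\|V\|^2=\frac1{2\pi}\int|V|^2$, so that $K=\nabla A$ is an isometry. Let $v_V\in\mc D$ represent the functional $v\mapsto\langle V,\nabla v\rangle$. Then $K^*V=A^*v_V$. If $V$ vanishes on $3B$, then
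\begin{equation}\label{eq:adjoint}
 K^*V(t)=\frac1{2\pi}\int V\cdot\nabla P_t\qquad\text{for a.e.\ $t$ with }\gamma(t)\in B .
\end{equation}
Indeed, $\|\nabla P_t\|_{L^2(\C\setminus3B)}\lesssim e_{r_B}(t)$ by Caccioppoli's inequality, so Fubini's theorem applies.

\subsection{An embedding inequality}

For $v\in\mc D$, define
\[
 \beta_B(v)=\sup_{\tau_B\le t<T}\avg_{10B}|\Pi_tv|,
\]
with value zero if $\tau_B=T$. The next two lemmas take the place of the smoothness assumption on a singular kernel.

\begin{lem}\label{lem:embed}
If $\mc B$ is a $\Lambda$-packing of discs, then $\sum_{B\in\mc B}\beta_B(v)^2\lesssim\Lambda\|v\|^2$.
\end{lem}

\begin{proof}
Put $f=|A^*v|$ and $U=Af$, and consider a disc with $\tau_B<T$. Lemma~\ref{lem:isometry} gives
\[
 \beta_B(v)\le\avg_{10B}|\Pi_Tv|+\int_{\tau_B}^Tf(t)\avg_{10B}P_t\,dt .
\]
By Beurling's estimate, there is an absolute $\kappa>10$ such that $2\avg_{10B}P_t\le\avg_{\kappa B}P_t$ whenever $t\ge\tau_B$ and $\gamma(t)\notin\kappa B$. For $t<\tau_B$ with $\gamma(t)\notin\kappa B$, subharmonicity gives the same inequality without the factor $2$. Hence, for almost every $t$,
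\[
 \one_{t\ge\tau_B}\avg_{10B}P_t\le\avg_{\kappa B}P_t-\avg_{10B}P_t+2\cdot\one_{\gamma(t)\in\kappa B}\avg_{10B}P_t .
\]
Integrate against $f$. The first two terms give $\avg_{\kappa B}U-\avg_{10B}U\lesssim r_B\avg_{\kappa B}|\nabla U|$. By \eqref{eq:poincare}, \eqref{eq:Narea} and Lemma~\ref{lem:kernel}(ii),
\[
 \beta_B(v)\lesssim r_B^{-1/2}\big(N_{\kappa B}(\nabla\Pi_Tv)+N_{\kappa B}(\nabla U)+N_{\kappa B}(f)\big).
\]
Each of these three functions has norm at most $\|v\|$. Apply Lemma~\ref{lem:carleson} with $w=1$.
\end{proof}

\begin{lem}\label{lem:far}
If $V$ vanishes on $100B$, then $|K^*V(t)|\lesssim e_{r_B}(t)\,\beta_B(v_V)$ for a.e.\ $t$ with $\gamma(t)\in B$.
\end{lem}

\begin{proof}
Let $\chi$ be a standard smooth cutoff, equal to $1$ on $3B$ and supported in $4B$. Then $(1-\chi)P_t\in\mc D_t$. With $v=\Pi_tv_V$, formula \eqref{eq:adjoint} gives
\[
 2\pi K^*V(t)=\int\nabla v\cdot\nabla\big((1-\chi)P_t\big)=\int v\,(2\nabla\chi\cdot\nabla P_t+P_t\Delta\chi).
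\]
The second equality holds for $v\in C_c^\infty(D_t)$ and extends by density. By Caccioppoli's inequality, the last factor has $L^1$ norm $\lesssim e_{r_B}(t)$. Inside $100B$, the function $v$ is harmonic on $D_t$ with zero boundary values. So $|v|$ is subharmonic there, and $\sup_{4B}|v|\lesssim\avg_{10B}|v|$.
\end{proof}

\subsection{Sparse domination}

For a dyadic square $Q$, let $B_Q$ be the disc with the same center $z_Q$ and radius $r_Q$, and put $Q^*=100B_Q$. Note that $S\subset Q$ implies $S^*\subset Q^*$. Given $f\in L^2$ and a bounded field $V$, write
\[
 \mc K(Q)=\langle K(f\one_Q),V\one_{Q^*}\rangle .
\]

\begin{lem}\label{lem:step}
Each dyadic square $Q$ contains a $C$-packing $\mc S$ of disjoint dyadic squares, with $C$ absolute, such that
\[
 \sum_{S\in\mc S}r_S\le\frac{r_Q}2,\qquad\Big|\mc K(Q)-\sum_{S\in\mc S}\mc K(S)\Big|\lesssim\frac{N_Q(f)\,N_{Q^*}(V)}{r_Q}.
\]
\end{lem}

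\begin{proof}
Replace $f,V$ by $f\one_Q,V\one_{Q^*}$. If either $N$ vanishes, so does the function, by \eqref{eq:Narea} and Lemma~\ref{lem:kernel}(ii). So we may normalize $N_Q(f)=N_{Q^*}(V)=r_Q$, and we must bound the difference by $Cr_Q$. We will choose large absolute constants $\Lambda$ and then $\Lambda'$.

\emph{Step 1: decomposition.} Split a nearly optimal partition for $N_Q(f)$ into pieces $E_i$ lying in dyadic squares $q_i\subset Q$ of comparable diameter. The numbers $m_i=r_{q_i}^{1/2}\|f\one_{E_i}\|$ have sum $\lesssim r_Q$. Let $m_f$ be the measure obtained by spreading the mass $m_i$ uniformly over $q_i$. Define $m_V$ from $V$ in the same way, without requiring $q_i\subset Q$.

Let $\mc R$ consist of the maximal dyadic squares $R$ with $m_V(R)>\Lambda'r_R$. Then $\sum r_R\lesssim r_Q$. Also $\mc R$ is a $C$-packing, since $m_V(q)\le\Lambda'r_q$ for any dyadic $q$ strictly containing a member. Let $V_R$ be the sum of the pieces of $V$ with $q_i\subset R$, and let $V^0$ be the sum of the remaining pieces. Each remaining piece has squared norm $m_i^2/r_{q_i}\le\Lambda'm_i$. Thus
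\[
 V=V^0+\sum_RV_R,\qquad\|V^0\|^2\le C\Lambda'r_Q,\qquad N_R(V_R)\le2\Lambda'r_R .
\]

Let $m$ be the sum of $m_f$, $m_V$ and the measure with density $|V^0|^2/\Lambda'$. Its mass is at most $Cr_Q$, with $C$ independent of $\Lambda'$. Let $\mc S_0$ consist of the maximal dyadic $q$ with $m(q)>\Lambda r_q$. As above, it is a $C$-packing, and its total diameter is at most $Cr_Q/\Lambda$. Let $\mc S$ consist of the maximal dyadic $S\subset Q$ such that $S^*$ meets a member of $\mc S_0$ of the same size as $S$. This is again a $C$-packing. Fix $\Lambda$ so large that both families have total diameter at most $r_Q/2$.

If a dyadic $q\subset Q$ lies in no member of $\mc S$, then $m(q^*)\le C\Lambda r_q$. Otherwise a square of the same size meeting $q^*$ would lie in a member of $\mc S_0$, and $q$ or one of its ancestors would have been selected. In particular, $m(S^*)\le C\Lambda r_S$ for $S\in\mc S$.

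For $x\in Q$, put $s(x)=r_S$ if $x\in S\in\mc S$, and $s(x)=0$ otherwise. A disc centered at $x$ of radius $s>s(x)$ then has $m$-mass at most $C\Lambda s$. Since $m(R)>\Lambda'r_R$, we can fix $\Lambda'$ so that
\begin{equation}\label{eq:separate}
 r_R\le10^{-3}\big(|x-z_R|+s(x)\big)\qquad(x\in Q,\ R\in\mc R).
\end{equation}

Decompose $f=f^0+\sum_Sf_S$ using $\mc S$, just as $V$ was decomposed using $\mc R$. Then $\|f^0\|^2\lesssim r_Q$ and $N_S(f_S)\lesssim r_S$. Put $f'=f\one_{Q\setminus\bigcup S}$ and $a_S=\int_{\gamma(t)\in S}|f|e_{r_S}\,dt$. Lemma~\ref{lem:kernel}(ii) gives $a_S\lesssim r_S^{1/2}+\|f^0\one_S\|$, so
\begin{equation}\label{eq:aS}
 \|f'\|^2+\sum_Sa_S^2\lesssim r_Q .
\end{equation}
The quantity to be estimated is
\begin{equation}\label{eq:rest}
 \langle f',K^*V\rangle+\sum_S\langle f\one_S,K^*(V\one_{\C\setminus S^*})\rangle .
\end{equation}

\emph{Step 2: the contribution of $V^0$.} The first term is at most $\|f'\|\|V^0\|\lesssim r_Q$. By Lemma~\ref{lem:far}, and Lemma~\ref{lem:embed} for a single disc, the term indexed by $S$ is
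\[
 \lesssim a_S\big(\beta_{B_S}(v_{V^0})+\|V^0\one_{S^*}\|\big)\lesssim a_S\big(\beta_{B_S}(v_{V^0})+r_S^{1/2}\big).
\]
The sum is $\lesssim r_Q$ by \eqref{eq:aS} and Lemma~\ref{lem:embed}.

\emph{Step 3: the contribution of the $V_R$.} Let $\rho_{R,j}$ be the uniform probability density on $10\cdot2^jB_R$, and let $\tau_{R,j}=\tau_{2^jB_R}$. Omitting terms with $\tau_{R,j}=T$, set
\[
 v'=\sum_{j\ge0}2^{-j}\sum_{R\in\mc R}r_R^{1/2}\,G_{\tau_{R,j}}\rho_{R,j}.
\]
We have $|\langle v,G_{\tau_{R,j}}\rho_{R,j}\rangle|\le\beta_{2^jB_R}(v)$, and the discs $2^jB_R$ form a $C2^j$-packing. Lemma~\ref{lem:embed} and duality therefore give $\|v'\|\lesssim\sum_j2^{-j/2}r_Q^{1/2}\lesssim r_Q^{1/2}$.

Consider a pair $(t,R)$ that contributes to \eqref{eq:rest}. Either $\gamma(t)\in Q\setminus\bigcup S$, or $\gamma(t)\in S$ and $R\not\subset S^*$. By \eqref{eq:separate}, $|\gamma(t)-z_R|\ge900r_R$. In the second case also $|\gamma(t)-z_R|\ge98r_S$. Let $j$ be least with $\tau_{R,j}\le t$, so that $2^{j-1}r_R\le|\gamma(t)-z_R|$. The discs of radius $2^jr_R/10$ centered in $5B_R$ then avoid $\gamma(t)$, and in the second case they avoid $10B_S$. Lemma~\ref{lem:kernel}(iii) and the submean inequality on these discs give
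\[
 \int|V_R||\nabla P_t|\lesssim2^{-j}r_R^{1/2}\sup_{5B_R}P_t\lesssim2^{-j}r_R^{1/2}\int P_t\,\rho_{R,j}.
\]
In the second case, the last integral may be restricted to $\C\setminus10B_S$.

Now sum over $R$. In the first case the sum is $\lesssim A^*v'(t)$ by Lemma~\ref{lem:isometry}. In the second it is $\lesssim e_{r_S}(t)\beta_{B_S}(v')$ by Lemma~\ref{lem:kernel}(i), because $\Pi_tG_\tau\rho=G_{\max(t,\tau)}\rho\ge0$ for $\rho\ge0$. By \eqref{eq:adjoint}, the total contribution is
\[
 \lesssim\|f'\|\|v'\|+\sum_Sa_S\,\beta_{B_S}(v')\lesssim r_Q .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:linear}
Let $d(z)=\dist(z,\partial D)$. For every chord, every $w$ with $[w]<\infty$, and all $f,V\in L^2$,
\[
 \|Kf\|_w+\Big(\int_Dw\,|Af|^2d^{-2}\Big)^{1/2}\lesssim\|f\|_w,\qquad\|K^*V\|_w\lesssim\|V\|_w .
\]
For bounded $\phi$, the commutator $[\phi,K]$ has norm $\lesssim\|\phi\|_*$.
\end{prop}

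\begin{proof}
Take $V$ bounded, and $f,V$ supported in one square of a suitably translated dyadic grid. Iterate Lemma~\ref{lem:step} from this square. Since $|\mc K(S)|\lesssim\|f\|\|V\|_\infty r_S$, the sum over the $n$th generation tends to zero.

The squares of all generations form a $C$-packing. Indeed, let $q$ be a dyadic subsquare of the initial square, and let $Q$ be the smallest member containing it. If $q=Q$, the members inside $q$ have total diameter at most $2r_q$. Otherwise they are the children of $Q$ inside $q$ and their descendants, of total diameter at most $2Cr_q$.

We obtain a $C$-packing of discs $B=Q^*$ with
\[
 |\langle Kf,V\rangle|\lesssim\sum_BN_B(f)N_B(V)/r_B\lesssim\|f\|_w\|V\|_{1/w}.
\]
The last step uses \eqref{eq:lower}, Cauchy--Schwarz and Lemma~\ref{lem:carleson}. Density and $[1/w]=[w]$ give the bounds for $K$ and $K^*$.

Let $\mc M$ be the planar maximal operator. For $v\in\mc D$, inequality \eqref{eq:poincare} and Poincar\'e's inequality on shrinking discs give $|v|\lesssim d\,\mc M|\nabla v|$ almost everywhere. A set $E\subset Q$ has area at most $r_Qh(E)$, so $w$ is an ordinary planar $A_2$ weight. Hence $\mc M$ is bounded on $L^2(w)$ by Muckenhoupt's theorem \cite{Muck}, which gives the bound for $Af/d$.

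For the commutator we use the conjugation argument of \cite{CRW}. If $\|\phi\|_*\le1$, Lemma~\ref{lem:JN} gives $[e^{2s\phi}]\le C$ for real $|s|\le c$, with $c$ absolute. After complexification, the entire family $s\mapsto e^{s\phi}Ke^{-s\phi}$ is thus uniformly bounded on $|s|\le c$. Cauchy's estimate bounds its derivative $[\phi,K]$ at $0$.
\end{proof}

By monotone convergence, $A|f|$ is locally integrable for every $f\in L^2(w)$, and the bound for $Af/d$ holds for all such $f$. By Harnack's inequality, $A|f|$ is then finite off $\gamma$.

\section{Proof of local reversibility}\label{sec:proof}

\subsection{Winding functions}

In this subsection we work in $(\uhp;0,\infty)$ and write $z=x+iy$. Let $\omega$ be the bounded harmonic function on $\uhp\setminus\gamma$ with boundary values $0$, $\pi/2$, $\pi$ on $\R_+$, $\gamma$, $\R_-$. Then $\omega=\Im F$, where $F$ maps each component conformally onto a strip. Define
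\[
 \psi=\arg z-\omega,\qquad\log(zF')=\ell-i\theta,\qquad u=\theta+2\psi,
\]
with the branch for which $\theta=0$ on $\R\setminus\{0\}$. Reversing the chord by $z\mapsto-1/z$ replaces $\log z$ by $i\pi-\log z$ and $F$ by $i\pi-F$. So the function $u$ of the reversed chord, transported back, is
\begin{equation}\label{eq:urev}
 u^\rev=\theta-2\psi=u-4\psi .
\end{equation}

\begin{lem}\label{lem:winding}
Let $\gamma$ be any chord, and let $f$ be measurable with $A|f|<\infty$ off $\gamma$. Then $u=-\frac12Af$ off $\gamma$ if and only if $\lambda_t=\int_0^tf$ for all $t<T$.
\end{lem}

\begin{proof}
Note that $f\in L^1(0,t)$, since $P_s(z)$ is bounded below for $s\le t$ when $z\notin\gamma$. Put $u_t=-\arg(Z_tg_t'/z)$, with the branch vanishing on $\R\setminus\{0\}$.

We first check that $u_t\to u$ as $t\to T$. On the right-hand component of $\uhp\setminus\gamma$, the interpretation of arguments as harmonic measures gives $\arg Z_t\to0$ and $\arg(g_t-g_t(0^+))\to2\omega$. Differentiating the second limit, also across $\R_+$ by reflection, gives $\arg g_t'\to\arg F'+2\omega$. Thus $u_t\to\arg z-\arg F'-2\omega=u$. The other component is symmetric.

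If $\lambda=\int f$, the Loewner equation gives $\partial_t\log(Z_tg_t')=-f/Z_t$. So $\partial_tu_t=-\frac12fP_t$, and $u=-\frac12Af$.

Conversely, assume $u=-\frac12Af$ and fix $0<t<T$. Consider the harmonic function
\[
 v=\Big(u_t+\frac12\int_0^tf(s)P_s\,ds\Big)\circ Z_t^{-1}\quad\text{on }\uhp .
\]
Let $u^{(t)}$ be the function $u$ of the chord $Z_t(\gamma((t,T)))$. The chain rule and the limit above give $u=u_t+u^{(t)}\circ Z_t$. Off that chord, therefore, $v=-u^{(t)}-\frac12\int_t^Tf(s)P_s\circ Z_t^{-1}\,ds$. By the boundary Harnack inequality in a half-disc, $v$ vanishes continuously on $\R\setminus\{0\}$.

By Koebe's distortion theorem, $u_t\circ Z_t^{-1}$ has gradient $O(1/y)$. Together with Harnack's inequality for the $P_s$, this gives $v=O((1+|z|^2)/y)$. Expanding in a sine series on semicircles, we find that $v=c_1y+c_2y/|z|^2$. Since $v(iy)\to0$ as $y\to\infty$, we have $c_1=0$.

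For $s<t$, the quantity $yP_s(Z_t^{-1}(iy))$ tends to zero as $y\to0$, and it is at most $P_s(Z_t^{-1}(i))$ for $y\le1$. Also $u_t(Z_t^{-1}(iy))=O(|\log y|)$. Dominated convergence gives $c_2=0$. Hence $u_t=-\frac12\int_0^tfP_s\,ds$. As $y\to\infty$, we have $yu_t(iy)\to-\lambda_t$ and $yP_s(iy)\to2$. So $\lambda_t=\int_0^tf$.
\end{proof}

The next lemma controls the boundary values of $\psi$ by the driving function.

\begin{lem}\label{lem:psi}
Suppose $\lambda=\int f$ and $U=A|f|$ is locally integrable. There is a locally Lipschitz function $\tilde\psi$ on $\uhp$, equal to $\arg z-\pi/2$ on $\gamma$, such that $|\tilde\psi|+y|\nabla\tilde\psi|\lesssim U$ almost everywhere.
\end{lem}

\begin{proof}
Let $\vartheta_t=\arg Z_t$. Let $c_t=\Im Z_t/(y|g_t'|)$ be the ratio of the conformal radii of $D_t$ and $\uhp$ at $z$, extended by zero. The Loewner equation gives
\[
 \partial_t\log c_t=-P_t^2,\qquad\partial_t\vartheta_t=-P_t^2\cot\vartheta_t+\tfrac12fP_t .
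\]
So $\partial_t(c_t\cos\vartheta_t)=-\frac12fk_t$, where $k_t=c_tP_t\sin\vartheta_t$. Define
\begin{equation}\label{eq:zeta}
 \zeta=\cos\arg z-\lim_{t\to T}c_t\cos\vartheta_t=\frac12\int_0^Tf(t)k_t\,dt .
\end{equation}
The second equality holds wherever $U<\infty$, and everywhere if the integral is read as an improper one.

The gradients of $\log c_t$, $\vartheta_t$ and $\log P_t$ are all $O(1/(yc_t))$, by the estimates of Koebe and Harnack. Hence $|\nabla(c_t\cos\vartheta_t)|\lesssim1/y$. So $\zeta$ is locally Lipschitz, and it equals $\cos\arg z$ on $\gamma$.

We also get $|k_t|+y|\nabla k_t|\lesssim P_t$. For almost every $t$ this is a bound on the weak gradient in all of $\uhp$, since $P_t$ is locally integrable and the point $\gamma(t)$ is removable for $W^{1,1}$. Thus $|\zeta|+y|\nabla\zeta|\lesssim U$. Now take
\[
 \tilde\psi=\zeta\cdot\frac{\arg z-\pi/2}{\cos\arg z}.
\]
The second factor is a smooth function of $\arg z\in[0,\pi]$.
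\end{proof}

\subsection{Comparison of weighted energies}

We transport $u,\theta,\psi,\tilde\psi$ to $D$. By Koebe's theorem, the bound in Lemma~\ref{lem:psi} becomes $|\tilde\psi|+d\,|\nabla\tilde\psi|\lesssim U$. Let $A^\rev$ be the Hadamard operator of $\gamma^\rev$ in $D$.

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
By symmetry it is enough to prove the upper bound, and we may assume $f=\dot\lambda\in L^2(w)$. Take Lipschitz cutoffs $0\le\chi_n\le1$ with compact support in $D$, eventually equal to $1$ on each compact set, with $|\nabla\chi_n|\lesssim1/d$. Put
\[
 \sigma_n=A^*(\chi_n\tilde\psi)=K^*\nabla(\chi_n\tilde\psi).
\]
Since $|\nabla(\chi_n\tilde\psi)|\lesssim U/d$, Proposition~\ref{prop:linear} gives $\|\sigma_n\|_w\lesssim\|f\|_w$.

By Dirichlet's principle, $A\sigma_n=(1-\Pi_T)(\chi_n\tilde\psi)$ is the bounded harmonic extension of $\chi_n\tilde\psi|_\gamma$ that vanishes on $\partial D$. It converges boundedly to $\psi$. A weak limit point $\sigma$ of $(\sigma_n)$ in $L^2(w)$ therefore satisfies
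\[
 \psi=A\sigma,\qquad\|\sigma\|_w\lesssim\|f\|_w .
\]

The isometries $A$ and $A^\rev$ have the same range $\mc D_T^\perp$. So $A=A^\rev W$ with $W=(\nabla A^\rev)^*\nabla A$. By Proposition~\ref{prop:linear} for both orientations, $W$ extends boundedly to the weighted spaces, and the identity $A=A^\rev W$ extends with it. Lemma~\ref{lem:winding} and \eqref{eq:urev} give
\[
 u^\rev=-\tfrac12A(f+8\sigma)=-\tfrac12A^\rev W(f+8\sigma)\quad\text{off }\gamma .
\]
By Lemma~\ref{lem:winding} for $\gamma^\rev$, its driving function is locally absolutely continuous with derivative $W(f+8\sigma)$. Hence $I_w(\gamma^\rev)\lesssim I_w(\gamma)$.
\end{proof}

\subsection{Local orthogonality}

Assume now that $I=I(\gamma)<\infty$. Then $\gamma$ has zero area, since its image in $\uhp$ is a quasiconformal image of $i\R_+$ \cite[Prop.~2.1]{W1}. That fact does not rely on reversibility. The preceding proof with $w=1$ shows that $\theta,\psi\in\mc D_T^\perp$. Moreover $\chi_n\tilde\psi\to\tilde\psi$ in $\mc D$ by dominated convergence, so $\psi=(1-\Pi_T)\tilde\psi$. The functions $\theta,\psi,\tilde\psi,U$ all have norm $\lesssim I^{1/2}$ in $\mc D$.

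\begin{lem}\label{lem:orth}
If $\phi$ is bounded and $1$-Lipschitz for the hyperbolic metric of $D$, then
\[
 \Big|\int\phi\,\nabla\theta\cdot\nabla\psi\Big|\lesssim I .
\]
\end{lem}

\begin{proof}
The statement is conformally invariant, so we work in $(\uhp;0,\infty)$. Identify vectors with complex numbers. Note that $|z||\nabla\psi|=|e^{\ell+i\theta}-1|$. For $c\in\R$, put
\[
 J_c=\nabla\log|z|+\theta\,\nabla\arg z+(\ell-c)\nabla\Re F=\frac{1+i\theta+(\ell-c)e^{\ell+i\theta}}{\bar z}.
\]
We claim that for Lipschitz $\chi$ with compact support in $\overline\uhp\setminus\{0\}$,
\begin{equation}\label{eq:flux}
 \int\chi\,\nabla\theta\cdot\nabla\psi=-\int\nabla\chi\cdot J_c .
\end{equation}
The Cauchy--Riemann equations give $\nabla\theta\cdot\nabla\psi=\nabla\theta\cdot\nabla\arg z+\nabla\ell\cdot\nabla\Re F$. So it suffices that the three integrals
\[
 \int\nabla\chi\cdot\nabla\log|z|,\qquad\int\nabla(\chi\theta)\cdot\nabla\arg z,\qquad\int\nabla\big(\chi(\ell-c)\big)\cdot\nabla\Re F
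\]
vanish. The first vanishes by integration along rays, and the second because $\theta\in\mc D$. The third converges absolutely, since $\nabla\ell$ and $F'$ are square integrable on the support of $\chi$. In the coordinate $F$ it is the integral of a horizontal derivative over two strips, so it vanishes too.

For $c=1$, the constant and linear terms of the numerator cancel at $\ell=\theta=0$. It follows that
\[
 |zJ_1|\lesssim\theta^2+|e^{\ell+i\theta}-1|^2 .
\]
Indeed, for $|\ell+i\theta|\le1$ this is Taylor's formula. Otherwise the right side is bounded below, and the left side is $\lesssim1+|\theta|+e^{2\ell}$. By Hardy's inequality, $\int|J_1|/|z|\lesssim I$. Radial cutoffs now extend \eqref{eq:flux}, for $c=1$, to all bounded $\chi$ with $|\nabla\chi|=O(1/|z|)$. In particular,
\begin{equation}\label{eq:global}
 \int\nabla\theta\cdot\nabla\psi=0 .
\end{equation}

For $n\in\mathbb Z$, let $\phi_n(x+iy)=\phi(x+i\max(y,2^n))$. As $n\to\infty$, we have $\phi_{-n}\to\phi$ and $\phi_n-\phi_n(i)\to0$, pointwise and boundedly. Write $\phi_{n-1}-\phi_n=\sum_{k\in\mathbb Z}\chi_{n,k}$, where
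\[
 \chi_{n,k}=(\phi_{n-1}-\phi_n)\,(1-|2^{-n}x-k|)_+ .
\]
These functions are supported in $\{|x-k2^n|\le2^n,\ y\le2^n\}$ and satisfy $|\chi_{n,k}|+2^n|\nabla\chi_{n,k}|\lesssim1$. By \eqref{eq:global}, it suffices to show that the numbers $b_{n,k}=|\int\chi_{n,k}\nabla\theta\cdot\nabla\psi|$ have sum $\lesssim I$. The terms with $|k|\le100$ contribute
\[
 \lesssim\sum_n2^{-n}\int_{|z|\le102\cdot2^n}|J_1|\lesssim\int|J_1|/|z|\lesssim I .
\]

For $|k|>100$, let $B$ be the disc with center $x_0=k2^n$ and radius $r=2^{n+1}$. Put $H=|\nabla\theta|+|\nabla\psi|$, extended by zero, and $\alpha_B=r(\avg_{2B}H^{3/2})^{2/3}$. We show that $b_{n,k}\lesssim\alpha_B^2$.

If $B$ misses $\gamma$, then $\theta$ and $\psi$ extend harmonically to $B$ by reflection, and interior estimates give the bound.

If $B$ meets $\gamma$, then each circle about $x_0$ with radius in $(r,2r)$ joins $\R$, where $\psi=0$, to a point of $\gamma$, where $|\psi|\ge1$. Hence $\alpha_B\gtrsim1$. Choose $c=\log(|x_0|/r)$. On $B\cap\uhp$, the quantity $s=r|F'|$ satisfies $s\le1+rH$ and $|\ell-c|\le1+|\log s|$. So $r|J_c|\lesssim1+|\theta|+(rH)^{3/2}$. Since $\avg_B|\theta|\lesssim r\avg_B|\nabla\theta|$, formula \eqref{eq:flux} gives
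\[
 b_{n,k}\lesssim1+\alpha_B+\alpha_B^{3/2}\lesssim\alpha_B^2 .
\]

Finally, the discs $B$ contain the disjoint rectangles $(k2^n,(k+1)2^n)\times(2^{n-1},2^n)$. By the maximal theorem, $\sum_B\alpha_B^2\lesssim\int(\mc M(H^{3/2}))^{4/3}\lesssim\int H^2\lesssim I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:weight} gives $I(\gamma^\rev)\lesssim I$. By truncation and scaling, it suffices to bound the left side of \eqref{eq:main} by $CI$ when $\phi$ is bounded and $\|\phi\|_*\le1$. With $f=\dot\lambda$, we have $\nabla u=-\frac12Kf$ and $K^*K=1$. So Proposition~\ref{prop:linear} gives
\[
 \frac1\pi\int\phi|\nabla u|^2-\int\phi\,d\mu_\gamma=\frac12\langle[\phi,K]f,Kf\rangle=O(I).
\]
The same holds for $\gamma^\rev$. Subtracting and using \eqref{eq:urev}, we get
\[
 \int\phi\,d(\mu_\gamma-\mu_{\gamma^\rev})=\frac8\pi\int\phi\,\nabla\theta\cdot\nabla\psi+O(I).
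\]

The function $\phi$ is in ordinary planar BMO. Patch its averages on the Whitney squares $Q$ of $D$ by a partition of unity. This gives a bounded $\bar\phi$ with $d\,|\nabla\bar\phi|\lesssim1$ and $\avg_Q|\phi-\bar\phi|^4\lesssim1$. With $v=\tilde\psi-\psi\in\mc D_T$, write
\[
 \int\phi\,\nabla\theta\cdot\nabla\psi=\int\bar\phi\,\nabla\theta\cdot\nabla\psi+\int(\phi-\bar\phi)\nabla\theta\cdot\nabla\tilde\psi-\int\phi\,\nabla\theta\cdot\nabla v+\int\bar\phi\,\nabla\theta\cdot\nabla v .
\]
Each term on the right is $O(I)$.
\begin{itemize}
\item The first is covered by Lemma~\ref{lem:orth}.
\item For the second, use $|\nabla\tilde\psi|\lesssim U/d$. The inequalities of H\"older and Sobolev on each Whitney square give $\int|\phi-\bar\phi|^2U^2/d^2\lesssim\int(|\nabla U|^2+U^2/d^2)\lesssim I$.
\item For the third, $\nabla\theta=KA^*\theta$ and $K^*\nabla v=0$. So the integral equals $2\pi\langle[\phi,K]A^*\theta,\nabla v\rangle$.
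\item For the fourth, $\bar\phi v\in\mc D_T$ by Hardy's inequality, so it is orthogonal to $\theta$. The integral therefore equals $-\int v\,\nabla\theta\cdot\nabla\bar\phi$, and Hardy's inequality bounds this as well.\qedhere
\end{itemize}
\end{proof}

\section{Consequences and sharpness}\label{sec:sharp}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) is the case $\phi=\log|z-z_0|$ of Theorem~\ref{thm:main}.

Part (ii) is conformally invariant, so let $D=\uhp$. The boxing inequality states that $\int_\C|v|\,dh\lesssim\int|\nabla v|$ for compactly supported Lipschitz $v$; see \cite{Adams}. By reflection, a cutoff and Poincar\'e's inequality, it gives $\inf_c\int_Q|v-c|\,dh\lesssim\int_Q|\nabla v|$. Hence $\|v\|_*\lesssim\|\nabla v\|_{L^2(\C)}$ for locally Lipschitz $v$. Apply Theorem~\ref{thm:main} to $v(x+iy)=\phi(x+i|y|+i\ep)$ and let $\ep\to0$.

For (iii), we use that the Jordan curve $\{z^2:z\in\gamma\}\cup[0,\infty]$ has finite loop energy and is therefore chord-arc; see \cite{VW1}. The length $a(z)$ of its arc from $0$ to $z^2$ is thus comparable to $|z|^2$. With constants depending on $\gamma$, the length of $\gamma$ between $z_1$ and $z_2$ is
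\[
 \lesssim\big|\sqrt{a(z_1)}-\sqrt{a(z_2)}\big|\lesssim\frac{|z_1^2-z_2^2|}{|z_1|+|z_2|}\le|z_1-z_2| .
\]
So the union of $\gamma$ with the closed negative imaginary axis is chord-arc. By \cite{Tukia}, its arclength parameterization extends to a bi-Lipschitz homeomorphism $\Phi$ of $\C$. Both energy measures are absolutely continuous with respect to arclength, by Lemma~\ref{lem:kernel}(ii).

Let $b$ be a bounded Borel function on $\R$ with $\|b\|_{\mathrm{BMO}}\le1$. Extend it to $\tilde b(x+iy)=\avg_{[x-|y|,x+|y|]}b$. On squares $Q$ with $\dist(Q,\R)>r_Q$, the oscillation of $\tilde b$ is bounded. For any other square, take an interval $J$ of length $Cr_Q$ containing all the averaging intervals. Let $b^*$ be the uncentered maximal function of $(b-\avg_Jb)\one_J$. Up to zero content, $Q\cap\{|\tilde b-\avg_Jb|>s\}$ is covered by the discs whose diameters are the components of $\{b^*>s\}\cap J$. Hence
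\[
 \int_Q|\tilde b-\avg_Jb|\,dh\le\int_Jb^*\,dx\lesssim r_Q,
\]
by the $L^2$ maximal theorem and the John--Nirenberg inequality. Thus $\|\tilde b\circ\Phi^{-1}\|_*\le C(\gamma)$. By Theorem~\ref{thm:main}, the density of $\nu$ is bounded on $C_c(\R)$ for the BMO norm. Since $H^1$ is the dual of the closure of $C_c(\R)$ in BMO, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We linearize at the geodesic, which we parameterize as $x\mapsto ie^{x/2}$. Let $\mathsf f$ be bounded with compact support in $\R$, and put $f(t)=t^{-1/2}\mathsf f(\log4t)$. Let $\gamma_\ep$ be driven by $\ep\int f$, and let $\ep\int f_\ep$ be the driving function of $-1/\gamma_\ep^\rev$. Then $\|f_\ep\|=\|f\|$.

Both driving functions tend to zero in the H\"older-$1/2$ seminorm. Traces depend continuously on the driving function, locally uniformly, when this seminorm stays below a constant less than $4$ \cite[Thm.~4.1]{LMR}. So both curves converge locally uniformly to $t\mapsto2i\sqrt t$.

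Apply \eqref{eq:zeta} at $z_\ep=\gamma_\ep(t)$. It gives $\cos\arg z_\ep=\frac\ep2\int f(s)k_s(z_\ep)\,ds$. By the Loewner equation, $k_s(z_\ep)\to\sqrt{t-s}/t$ and $c_s(z_\ep)\to(t-s)/t$, locally uniformly for $s\in[0,t)$. Since
\[
 \int_s^\infty k_u^2\,du\le\int_s^\infty c_u^2P_u^2\,du\le c_s^2/2,
\]
the kernels converge in $L^2$ to $\sqrt{(t-s)_+}/t$. The same argument applies to the reversed curve at $-1/z_\ep$, where the cosine has the opposite sign.

Write a weak limit point of $f_\ep$ as $t^{-1/2}\mathsf g(-\log4t)$. We have shown that
\[
 \eta*\mathsf f=-\eta(-\,\cdot)*\mathsf g,\qquad\eta(x)=e^{-x/2}\sqrt{1-e^{-x}}\,\one_{x>0}.
\]
The Fourier transform of $\eta$ is the beta integral $\Gamma(\frac32)\Gamma(\frac12+i\xi)/\Gamma(2+i\xi)$. So $\mathsf g=\mathsf R\mathsf f$, where $\mathsf R$ is the unitary operator with Fourier multiplier
\[
 \mathsf m(\xi)=-\frac{\Gamma(\frac12+i\xi)\,\Gamma(2-i\xi)}{\Gamma(\frac12-i\xi)\,\Gamma(2+i\xi)} .
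\]
In particular, $f_\ep$ converges strongly.

Stirling's formula gives $\mathsf m(\pm\infty)=\mp i$ and $\mathsf m'\in L^1$. The convolution kernel of $\mathsf R$ therefore satisfies $x\mathsf R(x)=\frac i{2\pi}\int\mathsf m'(\xi)e^{i\xi x}\,d\xi\to1/\pi$ as $x\to0$. Let $J,J'$ be adjacent intervals of the same sufficiently small length. Then $\mathsf R(x'-x)$ has constant sign and modulus $\gtrsim1/|J|$ for $x\in J$, $x'\in J'$. We regard $\phi$ and $w$ as functions of $x$, and finish with the classical tests for the Hilbert transform.

In (i), dividing by $\ep^2$ and letting $\ep\to0$ shows that the symmetric operator $\phi-\mathsf R^*\phi\mathsf R$ has norm at most $M$. So $\|[\phi,\mathsf R]\|\le M$. Let $c$ be a median of $\phi$ on $J'$. Testing against the indicators of $J\cap\{\pm(\phi-c)>0\}$ and $J'\cap\{\pm(\phi-c)\le0\}$ gives $\avg_J|\phi-c|\lesssim M$.

In (ii), take $\mathsf f=w^{-1}\one_{J\cap\{1/n\le w\le n\}}$. Fatou's lemma gives $\int w\,(\mathsf R\mathsf f)^2\,dx\le M\int w\,\mathsf f^2\,dx$. Restricting the left side to $J'$ and letting $n\to\infty$, we get $(\avg_{J'}w)(\avg_Jw^{-1})\lesssim M$. Multiply this by the same inequality with $J$ and $J'$ exchanged, and use $(\avg_{J'}w)(\avg_{J'}w^{-1})\ge1$.

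For $|\alpha|\ge1$, one of $|z-i|^{\pm\alpha}$ is not integrable along $i\R_+$ near $i$. So \eqref{eq:weight} fails for $w=|z-i|^\alpha$.
\end{proof}

\end{document}
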